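\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\rme}{{\rm e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Linearly recurrent continued fractions and Mahler's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a real number whose partial quotients form a linearly recurrent word which is not ultimately periodic. It is known that $\xi$ is an $S$-number or a $T$-number. We prove that $\xi$ is an $S$-number whenever this word contains, at every scale, a repetition of some fixed exponent greater than $2$. This covers the aperiodic fixed points of primitive morphisms, over any alphabet, which contain an overlap. The resulting bound for Mahler's exponent $w_d(\xi)$ is linear in $d$, which is best possible. The proof transfers the question to a function field of small genus and does not use the Subspace Theorem.
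\end{abstract}

\maketitle

\section{Introduction and main result}

In all that follows, ${\bf a}=a_1a_2\ldots$ is an infinite word over a finite set of positive integers and
$$
\xi_{\bf a}=[0;a_1,a_2,\ldots]
$$
is the real number having these partial quotients. By the theorems of Euler and Lagrange, $\xi_{\bf a}$ is quadratic exactly when ${\bf a}$ is ultimately periodic. We call ${\bf a}$ {\it aperiodic} otherwise. It is expected that $\xi_{\bf a}$ is then transcendental, but this is known only for words with a special combinatorial structure.

The simplest way to quantify such a structure is to count the number $p(n,{\bf a})$ of distinct factors of length $n$ of ${\bf a}$. After results on Sturmian and morphic words \cite{ADQZ01,AdBu05}, the following statement was obtained by Bugeaud \cite{Bu13}.

\begin{theorem}\label{transc}
If ${\bf a}$ is aperiodic and $p(n,{\bf a})=O(n)$, then $\xi_{\bf a}$ is transcendental.
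\end{theorem}

The next problem is to locate these numbers in Mahler's classification, which we now recall; see \cite{BuLiv} for details.

\begin{definition}
For a transcendental real number $\xi$ and an integer $d\ge1$, let $w_d(\xi)$ be the supremum of the real numbers $w$ such that
$$
|P(\xi)|<H(P)^{-w}
$$
holds for infinitely many integer polynomials $P$ of degree at most $d$. Here, $H(P)$ is the largest absolute value of a coefficient of $P$. The number $\xi$ is an $S$-number if $w_d(\xi)/d$ is bounded, a $U$-number if some $w_d(\xi)$ is infinite, and a $T$-number in the remaining case.
\end{definition}

Almost all real numbers are $S$-numbers. Some of the numbers in Theorem \ref{transc} are $U$-numbers, because very long periodic stretches in ${\bf a}$ yield very good quadratic approximations \cite{Bu12}. Such stretches do not occur in the following class of words.

\begin{definition}
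An infinite word is {\it linearly recurrent} if there is an integer $L$ such that, for every $n\ge1$, each of its factors of length $Ln$ contains all its factors of length $n$.
\end{definition}

Fixed points of primitive morphisms are linearly recurrent \cite{DHS99}. By means of the Quantitative Subspace Theorem, Adamczewski and Bugeaud \cite{AdBu10} and Bugeaud \cite{Bu12} established transcendence measures for continued fractions with many repetitions. Their results contain the next statement.

\begin{theorem}\label{SorT}
If ${\bf a}$ is aperiodic and linearly recurrent, then there is a real number $c$ such that
$$
w_d(\xi_{\bf a})\le\exp\bigl(c(\log 3d)^5(\log\log 3d)^4\bigr),\quad d\ge1.
$$
In particular, $\xi_{\bf a}$ is an $S$-number or a $T$-number.
\end{theorem}

These works leave open which of the two cases occurs. The question is the counterpart for continued fractions of Becker's conjecture that irrational numbers with an automatic expansion in an integer base are $S$-numbers \cite{AdCa06}. We answer it for the words containing repetitions which are slightly longer than squares.

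For a non-empty finite word $V$ and a real number $\omega\ge1$, let $V^\omega$ be the prefix of length $\lceil\omega|V|\rceil$ of $VVV\ldots$ We say that ${\bf a}$ has {\it overlaps at all scales} if there are $\omega>2$ and $L$ such that, for every $n\ge1$, the word ${\bf a}$ has a factor $V^\omega$ with $n\le|V|\le Ln$. Nothing is assumed on the position of this factor.

\begin{theorem}\label{main}
Let ${\bf a}$ be an aperiodic, linearly recurrent word with overlaps at all scales. Then there is a real number $c$ such that
\begin{equation}\label{linear}
w_d(\xi_{\bf a})\le cd,\quad d\ge1.
\end{equation}
In particular, $\xi_{\bf a}$ is an $S$-number.
\end{theorem}

For morphic words, one repetition is enough. Recall that an {\it overlap} is a word $xwxwx$, where $x$ is a letter and $w$ a possibly empty word.

\begin{theorem}\label{morphic}
Let ${\bf u}$ be an infinite fixed point of a primitive morphism, and assume that ${\bf u}$ contains an overlap. Let ${\bf a}$ be obtained by replacing the letters of ${\bf u}$ by positive integers, not necessarily distinct. Then $\xi_{\bf a}$ is quadratic or is an $S$-number.
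\end{theorem}

Since $w_d(\xi)\ge d$ for every transcendental real number $\xi$, only the constant in \eqref{linear} can be improved. We do not settle the case of the words without overlaps at all scales, such as the Thue--Morse word. Section 2 contains examples and an outline of the method. The proofs are given in Section 3.

\section{A further result, comments, and examples}

We work with algebraic approximations rather than with polynomials. The height $H(\alpha)$ of an algebraic number $\alpha$ is that of its minimal polynomial over $\mathbb Z$.

\begin{theorem}\label{approx}
Let ${\bf a}$ be as in Theorem \ref{main}. There is a real number $A$ such that, for every $d\ge1$, only finitely many algebraic numbers $\alpha$ of degree at most $d$ satisfy
$$
|\xi_{\bf a}-\alpha|\le H(\alpha)^{-Ad}.
$$
\end{theorem}

In terms of Koksma's exponent, this gives $w_d^*(\xi_{\bf a})\le Ad$. Since $w_d\le w_d^*+d-1$ (see Chapter 3 of \cite{BuLiv}) and $\xi_{\bf a}$ is transcendental by Theorem \ref{transc}, Theorem \ref{main} follows.

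\medskip

To deduce Theorem \ref{morphic}, let $\sigma$ be the morphism and $xwxwx$ an overlap in ${\bf u}$. There is $\lambda>1$ such that $|\sigma^n(y)|\asymp\lambda^n$ for every letter $y$. Hence the factors $\sigma^n(xw)\sigma^n(xw)\sigma^n(x)$ provide overlaps at all scales. This property and linear recurrence both pass from ${\bf u}$ to ${\bf a}$.

Over two letters, the only overlap-free fixed points of morphisms other than the identity are the Thue--Morse word and its complement. This theorem of S\'e\'ebold (see Section 1.7 of \cite{AlSh03}) yields the following statement.

\begin{theorem}
Let ${\bf a}$ be an aperiodic fixed point of a primitive morphism over two distinct positive integers. If ${\bf a}$ is not one of the two Thue--Morse words, then $\xi_{\bf a}$ is an $S$-number.
\end{theorem}

Theorem \ref{morphic} puts no condition on the size of the alphabet or on the eigenvalues of the incidence matrix, and the morphism need be neither invertible nor of constant length. Theorem \ref{main} does not require any self-similarity. For instance, take finitely many morphisms over the same alphabet. Assume that, for each of them, the images of the letters have a common first letter and a common last letter, that each image contains every letter, and that one image contains an overlap. Compose these morphisms in an arbitrary infinite order. The limit word is linearly recurrent \cite{Du03} and has overlaps at all scales, so Theorem \ref{main} applies whenever it is aperiodic.

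\medskip

Let us describe the proof of Theorem \ref{approx}. Assume that $\xi_{\bf a}$ has infinitely many very good approximations $\alpha$ of degree at most $d$. We cut ${\bf a}$ into blocks much shorter than $\log H(\alpha)$ and view the matrices of these blocks as an integral point on an algebraic variety. We show that the heights of the relevant rational numbers are asymptotically proportional to the degrees of rational functions on a curve of negligible genus (Theorem \ref{heights}). On this curve, $\alpha$ is replaced by an algebraic function of degree $O(d)$, and a repetition in ${\bf a}$ provides a quadratic function which is very close to it. This contradicts an inequality of Roth type whose error term is linear in $d$ (Theorem \ref{ff}).

Several ingredients come from earlier work. Quadratic approximations built from repetitions are the basis of \cite{ADQZ01,AdBu05,Bu13}. Lemma \ref{unif} is an ultrametric form of the uniformity of cocycles over linearly recurrent words, due to Lenz \cite{Le02,Le04}, and its proof uses the avalanche principle of Goldstein and Schlag \cite{GoSc01}. Limits of heights along an ultrafilter, and their comparison with degrees on curves, belong to the theory of globally valued fields \cite{BDHS24}. The auxiliary polynomial of Lemma \ref{aux} is in the spirit of Mahler's method. Theorem \ref{ff} is a variant of the inequality conjectured by Vojta and proved by McQuillan and by Yamanoi \cite{Ga09,Ya04}. We need a constant independent of the number of targets, so we include a proof.

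\section{Proofs}

Our first two auxiliary results do not involve continued fractions. The norm $\|\cdot\|$ of a vector, a matrix or a binary form over a valued field is the largest absolute value of its coefficients. We write $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$.

\begin{lemma}\label{unif}
Let $L'\ge1$ be an integer and $\eps>0$. There is an integer $n_0$ with the following property. Let ${\bf b}$ be linearly recurrent with constant $L'$. Let $\rho$ be a prefix of ${\bf b}$ of length at least $n_0$, which is followed in ${\bf b}$ by the prefix of length $n_0$ of ${\bf b}$. Let $w\mapsto X(w)$ be a morphism from the finite words to the $2\times2$ matrices of determinant $\pm1$ over an ultrametric field. Set $l(w)=\log\|X(w)\|$ and let $h$ be the maximum of $l$ on the letters. If $|\tr X(\rho)|\le1$, then every factor $w$ of ${\bf b}$ satisfies
$$
l(w)\le(\eps|w|+n_0)h.
$$
\end{lemma}

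\begin{proof}
The function $l$ is non-negative and subadditive, and we may assume that $h>0$. Take an even integer $b\ge100/\eps$ and set $J=2L'b$ and $n_0=J^J$. Let $\mu(n)$ be the maximum of $l(w)/n$ over the factors $w$ of length $n$. Since $h\ge\mu(1)\ge\mu(J)\ge\mu(J^2)\ge\ldots\ge0$, there is $n=J^i$ with $0\le i<J$ such that $\mu(Jn)\ge\mu(n)-h/J$. Set $\mu=\mu(n)$. Cutting into blocks of length $n$, we get
\begin{equation}\label{up}
l(w)\le\mu|w|+nh
\end{equation}
for every factor $w$. It is thus enough to show that $\mu\le\eps h$. Assume the contrary.

A factor $w$ of length at most $2bn$ occurs in a factor $w'ww''$ of length $Jn$ at which $\mu(Jn)$ is attained. Applying \eqref{up} to $w'$ and $w''$, we obtain
\begin{equation}\label{low}
l(w)\ge\mu|w|-3nh.
\end{equation}
Write $\rho=w_1\ldots w_m$ with $bn/2\le|w_i|\le bn$, and read the indices modulo $m$. Each word $w_iw_{i+1}$ is a factor of ${\bf b}$. By \eqref{up} and \eqref{low},
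$$
l(w_i)>47nh,\qquad l(w_iw_{i+1})\ge l(w_i)+l(w_{i+1})-5nh.
$$
Let $t_i$ be an entry of $X(w_i)$ of largest absolute value. Let $x_i$ and $y_i$ be the column and the row containing it, divided by $t_i$. They have norm $1$ and, the determinant being $\pm1$,
$$
X(w_i)=t_i(x_iy_i+D_i),\qquad\|D_i\|=|t_i|^{-2}<\rme^{-94nh}.
$$
The lower bound for $l(w_iw_{i+1})$ then forces $|y_ix_{i+1}|\ge\rme^{-5nh}$. Expand the trace of $\prod_i(x_iy_i+D_i)$. A term containing $j\ge1$ of the matrices $D_i$ lacks at most $2j$ of the scalars $y_ix_{i+1}$, so it is strictly smaller in absolute value than $\prod_i y_ix_{i+1}$. Hence $|\tr X(\rho)|\ge\rme^{42mnh}>1$, a contradiction.
\end{proof}

For a point $P$ of a compact Riemann surface, set $|\cdot|_P=\rme^{-{\rm ord}_P}$ and extend this absolute value to algebraic functions. The formula
$$
\dist_P(x,y)=\frac{|x_0y_1-x_1y_0|_P}{\|x\|_P\,\|y\|_P},\qquad x=(x_0:x_1),\ y=(y_0:y_1),
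$$
defines an ultrametric distance on the projective line.

\begin{theorem}\label{ff}
There is an absolute constant $c_0\ge1$ with the following property. Let $\Gamma$ be a compact connected Riemann surface of genus $g$, and $\Sigma$ a finite subset with $\chi:=2g-2+|\Sigma|>0$. Let $F$ be a binary form over $\C(\Gamma)$, which vanishes at $0,1,\infty$ and whose roots remain distinct above every point of $\Gamma\setminus\Sigma$. Let $\pi:Y\to\Gamma$ be a connected ramified covering of degree $m$, whose ramification divisor has degree $R$. Let $\beta:Y\to\PP^1$ be a holomorphic map which is not a root of $F$. For $y\in Y$, let $k_y$ be the maximum of $-\log\dist_y(\beta,\alpha)$ over the roots $\alpha$ of $F$. Then
$$
\sum_{y\in\pi^{-1}(\Sigma)}k_y\le2\deg\beta+R+c_0m\chi.
$$
\end{theorem}

\begin{proof}
In this proof, $C$ denotes various absolute constants. Let $\cX$ be the complement of the curve $F=0$ in $(\Gamma\setminus\Sigma)\times\PP^1$. It is a holomorphic family of punctured spheres over $\Gamma\setminus\Sigma$. We equip the base with its hyperbolic metric, whose area form $dA$ has total mass $2\pi\chi$.

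\medskip

Step 1. We construct a metric on $\cX$. Fix $x\in\cX$ and uniformize the base by the unit disc $\D$, with $x$ lying above $0$. We use Bers' description of the universal covering of such a family \cite{Be73}; see also \cite{EaFo85,Sl91}. There are quasiconformal homeomorphisms $G_z$ of $\C$, for $z\in\D$, such that $G_0$ is the identity, $G_z(w)$ is holomorphic in $z$, the map $G_z$ is conformal on $|w|>1$ with $G_z(w)=w+O(1/w)$, and
$$
\Omega_x=\{(z,w):z\in\D,\ w\in G_z(\D)\}
$$
is a holomorphic universal covering of $\cX$, compatible with the projections and sending the origin to $x$.

By Koebe's theorem, $|G_z(w)|\le2$ for $|w|\le1$. The Schwarz lemma then gives $|G_z(w)-w|\le3|z|$ for $|w|\le1$. Thus $\Omega_x$ contains the bidisc of radius $1/4$ and is contained in the bidisc of radius $2$. Near the origin, its Bergman kernel and the derivatives of any fixed order are therefore bounded by Cauchy's estimates, and the kernel is bounded below on the diagonal. Moreover, the Bergman metric dominates the Carath\'eodory metric. Consequently, at the origin, the Bergman metric is comparable to the Euclidean metric and has bounded derivatives of order at most $2$, with absolute constants (compare \cite{Ye09}). Being invariant under biholomorphisms, it descends to a smooth Hermitian metric $\|\cdot\|$ on $\cX$, which does not depend on $x$.

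The two inclusions and the Schwarz lemma also give the following facts.

(a) If $\varphi$ is holomorphic on $\Omega_x$ and omits $0$ and $1$, then $d\varphi$ has norm at most $C$ at the origin, the target being equipped with the hyperbolic metric of $\C\setminus\{0,1\}$. This applies to the fibre coordinate which sends three given roots of $F$ to $0,1,\infty$.

(b) A holomorphic map from a hyperbolic Riemann surface to $\cX$ has a differential of norm at most $C$.

\medskip

Step 2. Set $\sigma=(\pi,\beta)$. Let $Y^\circ$ be the set of points where $\pi$ is unramified and $\sigma$ takes its value in $\cX$. Its complement is finite. The line bundle $\mathcal E=\pi^*K_\Gamma\otimes\beta^*T\PP^1$ has degree $m(2g-2)+2\deg\beta$. Over $Y^\circ$ it carries the metric induced by the hyperbolic metric and by the restriction of $\|\cdot\|$ to the fibres of $\cX$. Let $\nabla$ be its Chern connection and $\varpi$ its first Chern form.

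Composing $d\sigma\circ(d\pi)^{-1}$ with the orthogonal projection to the tangent lines of the fibres gives a smooth section $\tau$ of $\mathcal E$ over $Y^\circ$. Set $S=\|\tau\|$. Near a point of $\pi^{-1}(\Sigma)$, the hyperbolic metric of a small punctured disc is asymptotic to the pull-back of that of the base. By (b), there is an absolute constant $S_0\ge1$ such that $S<S_0$ near every such point.

Fix a smooth non-decreasing function $\kappa$, equal to $0$ on $[0,S_0]$ and to $1$ on $[2S_0,+\infty)$. Where $\tau\ne0$, the form $\theta=\frac1{2\pi}{\rm Im}(\nabla\tau/\tau)$ satisfies $d\theta=-\varpi$. We consider the pull-back by $\tau$ of a Thom form, namely
$$
\Theta=d\kappa(S)\wedge\theta+(1-\kappa(S))\,\varpi.
$$
Choose a smooth metric $\|\cdot\|_0$ on $\mathcal E$ over the whole of $Y$, with Chern form $\varpi_0$. Set $u=\log(\|\cdot\|^2/\|\cdot\|_0^2)$ and $d^cu=\frac1{2\pi}{\rm Im}\,\partial u$. Then $\varpi=\varpi_0-dd^cu$, whence
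\begin{equation}\label{exact}
\Theta=\varpi_0+d\eta,\qquad\eta=\kappa(S)\theta-d^cu.
\end{equation}

\medskip

Step 3. We claim that
\begin{equation}\label{pointwise}
\Theta\ge-C\,\pi^*dA\quad\hbox{on $Y^\circ$}.
\end{equation}
Since $\Theta$ vanishes where $S>2S_0$, consider a point $y$ with $S\le2S_0$ and work at the origin of $\Omega_{\sigma(y)}$. There, $\sigma$ is the graph of a holomorphic function $w(z)$ and
$$
\tau=t\,dz\otimes\partial_w,\qquad t=w'(z)-v(z,w(z)),
$$
where $\partial_z+v\partial_w$ is orthogonal to $\partial_w$. By Step 1, the functions $v$ and $\log\|dz\otimes\partial_w\|$ of $(z,w)$ are bounded by $C$ at the origin, together with their derivatives of order at most $2$. From $S\le2S_0$ we get $|w'(0)|\le C$. It follows that $|\varpi|\le C\pi^*dA$ and, since $w'$ is holomorphic, that $|t_{\bar z}|\le C$.

If $\kappa'(S)\ne0$, then $|t|\ge1/C$ and
$$
d\log S=d\log|t|+O(1),\qquad2\pi\theta=d\arg t+O(1).
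$$
The Euclidean density of $d\log|t|\wedge d\arg t$ is $|t_z/t|^2-|t_{\bar z}/t|^2$. Hence that of $2\pi\,d\log S\wedge\theta$ is at least $|t_z/t|^2-C|t_z/t|-C$, which is bounded below by an absolute constant. As $0\le S\kappa'(S)\le C$, this proves \eqref{pointwise}.

\medskip

Step 4. Let $y\in Y\setminus Y^\circ$, and choose local coordinates in which $\pi$ is given by $z=\zeta^\nu$. We estimate the integral $I_y(\varrho)$ of $\eta$ over the circle $|\zeta|=\varrho$ as $\varrho$ tends to $0$. The implied constants may now depend on all the data.

Assume first that $\sigma(y)\in\cX$. Then $t=dw/dz-v$ with $v$ smooth. If $dw/dz$ has a pole, its order is at most $\nu-1$ and $I_y(\varrho)$ tends to minus this order. Otherwise $\eta$ is smooth at $y$. In both cases, $\lim I_y(\varrho)\ge1-\nu$.

Assume next that $\pi(y)\notin\Sigma$ and that $\beta$ meets a root of $F$ at $y$, with order $k\ge1$. Use a fibre coordinate $\varphi$ as in (a) which vanishes on this root, and let $\partial_z+v\partial_\varphi$ be orthogonal to $\partial_\varphi$. By (a), both $|v|$ and $\|\partial_\varphi\|^{-1}$ are $O(|\varphi|\log(1/|\varphi|))$. Along $\sigma$ we have $|\varphi|\asymp|\zeta|^k$. Thus $d\varphi/dz-v$ is asymptotic to a non-zero multiple of $\zeta^{k-\nu}$, and $S$ tends to infinity. This gives $\lim I_y(\varrho)=k-\nu\ge1-\nu$.

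Assume finally that $\pi(y)\in\Sigma$. Then $\eta=-d^cu$ near $y$, so $I_y(\varrho)=-\frac12\varrho\,\bar u'(\varrho)$, where $\bar u(\varrho)$ is the mean of $u$ on the circle. If $k_y>0$, apply (a) to a root realizing $k_y$ and to two of the points $0,1,\infty$ different from $\beta(y)$. If $k_y=0$, apply it to $0,1,\infty$. We find that a vertical vector of spherical length $1$ at $\sigma(\zeta)$ has norm at least $|\zeta|^{-k_y+o(1)}$. Since $\|dz\|=|\zeta|^{\nu+o(1)}$, we get
$$
\bar u(\varrho)\ge2(k_y-\nu-o(1))\log(1/\varrho),
$$
and therefore $\limsup I_y(\varrho)\ge k_y-\nu$.

Integrate \eqref{exact} over the complement of small discs around the points of $Y\setminus Y^\circ$, and let their radii tend to $0$ along suitable sequences. Stokes' formula and \eqref{pointwise} give
$$
\sum_{y\in\pi^{-1}(\Sigma)}k_y-m|\Sigma|-R\le m(2g-2)+2\deg\beta+Cm\chi,
$$
which is the assertion.
\end{proof}

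We now fix a word ${\bf a}$ as in Theorem \ref{main}. Inversion preserves heights, so it is enough to prove Theorem \ref{approx} for $\xi=1/\xi_{\bf a}=[a_1;a_2,\ldots]$. The positive constants $c_1,c_2,\ldots$ depend only on ${\bf a}$. For a finite word $w$ over the letters of ${\bf a}$, let $M(w)$ be the product of the matrices $\bigl(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\bigr)$ as $a$ runs through $w$. Its largest entry is the upper left one, the continuant $K(w)$. We have
$$
K(w)K(w')\le K(ww')\le2K(w)K(w'),\qquad2^{(|w|-1)/2}\le K(w)\le(1+\max a_i)^{|w|}.
$$
If $w$ is a non-empty prefix of ${\bf a}$ and $(p,q)$ is the first column of $M(w)$, then $q\asymp p=K(w)$ and $|\xi-p/q|\le q^{-2}$.

Cutting ${\bf a}$ before each occurrence of its prefix of length $\ell$ decomposes it into {\it return words}. By \cite{DHS99}, after enlarging $L$, there are at most $L$ distinct return words, their lengths lie between $\ell/L$ and $L\ell$, and ${\bf a}$ has no factor of the form $V^L$. Numbering the return words in order of appearance turns ${\bf a}$ into a {\it derived word}. The latter is linearly recurrent with constant $L'=2L^3$. Indeed, $n$ consecutive return words, followed by the prefix of length $\ell$, form a factor of length at most $2Ln\ell$, and any $L'n$ consecutive return words have total length at least $2L^2n\ell$.

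Let $A\ge42$ be a constant depending only on ${\bf a}$, to be fixed at the end. {\it We assume from now on that, for some $d$, there are algebraic numbers $\alpha_k$ of degree at most $d$ such that}
\begin{equation}\label{hyp}
N_k:=\log H(\alpha_k)\to+\infty,\qquad|\xi-\alpha_k|\le\rme^{-AdN_k}.
\end{equation}
Fix a non-principal ultrafilter on the indices $k$. The words `almost all $k$' and all limits in $k$ refer to it. The {\it size} of a sequence of complex numbers $x_k$ is $\lim_k(\log|x_k|)/N_k$.

We introduce a second parameter, a large integer $\Lambda$. All the objects defined below depend on it. Limits in $k$ are always taken with $\Lambda$ fixed. From here on, the symbols $o$, $O$ and $\asymp$ refer to $\Lambda\to+\infty$, and the implied constants may depend on $d$ and on the sequence $(\alpha_k)$.

Let $X_k$ be the tuple of the matrices $M(w)$ of the return words for $\ell_k=\lceil N_k/\Lambda\rceil$. For almost all $k$, the number of these matrices, their determinants and any given prefix of the derived word do not depend on $k$. Thus $X_k\in\mathbb Z^n$ with $n\le4L$, and the derived words converge to a word ${\bf b}$, which is linearly recurrent with constant $L'$. To a factor $w$ of ${\bf b}$ corresponds a product $X(w)$ of matrices, whose entries are polynomials of degree at most $|w|$ in the $n$ coordinates $X$.

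For a polynomial $y$ with rational coefficients, let $s(y)$ be the size of $y(X_k)$. We say that $y$ is {\it null} if $y(X_k)=0$ for almost all $k$. Otherwise $s(y)\ge0$, since the denominators are bounded. For every polynomial $y$ of degree at most $\Delta$ and every factor $w$ of ${\bf b}$, we have
\begin{equation}\label{sizes}
s(y)\le c_2\Delta/\Lambda,\qquad s(\tr X(w))\ge c_1|w|/\Lambda.
\end{equation}

We next choose a variety containing almost all the points $X_k$. Let $\mathcal Z(\delta)$ be the zero set of the null polynomials of degree at most $\delta$. Let $r(\Lambda,\delta)$ be the largest dimension of a $\Q$-irreducible component of $\mathcal Z(\delta)$ containing almost all $X_k$. It is non-increasing in $\delta$, and it is at least $1$ since $(X_k)$ tends to infinity. The bounded integer $\liminf_\Lambda r(\Lambda,\eps\Lambda)$ is monotonic in $\eps$, hence equal to a constant $r$ for $0<\eps\le\eps_0$, say. By a diagonal argument, we can restrict $\Lambda$ to an infinite set and find integers $\delta=o(\Lambda)$, with $\delta\ge2$, such that
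$$
r(\Lambda,\delta)=r(\Lambda,\eps_0\Lambda)=r.
$$
Let $W$ be a $\Q$-irreducible component of $\mathcal Z(\eps_0\Lambda)$ of dimension $r$ containing almost all $X_k$, and let $e$ be its degree. Then:

(W1) every null polynomial of degree at most $\eps_0\Lambda$ vanishes on $W$;

(W2) $W$ is a component of the zero set of a family of polynomials of degree at most $\delta$.

\noindent By (W1), the matrices have determinant $\pm1$ on $W$. We use (W2) through the following result of Chardin and Philippon \cite[Corollaire 3]{ChPh99}. {\it Let $Z\subset\C^n$ be a union of irreducible components, all of dimension $j$, of the zero set of a family of polynomials of degree at most $\delta$. For $\Delta>n\delta$, the polynomials of degree at most $\Delta$ induce on $Z$ a space of functions of dimension at least}
\begin{equation}\label{CP}
\deg Z\,\binom{\Delta-n\delta+j}{j}.
\end{equation}

Let $\Pi$ be a complex linear subspace of codimension $r-1$ of $\PP^n$, generic over $\Q$. Let $\Gamma$ be its inverse image in the normalization $\widetilde W$ of the projective closure of $W$. By Bertini's theorem, $\Gamma$ is a smooth projective curve, cut out transversally in the smooth locus of $\widetilde W$. It has at most $e$ connected components, and a non-zero element of the integral domain $\Q[W]$ is non-zero on each of them. The set $\Sigma_0$ of the poles of the coordinates on $\Gamma$ has at most $e$ elements. The image in $\C^n$ of a component of $\Gamma$, of degree $e'$ and genus $g'$, again satisfies (W2). Comparing \eqref{CP} for large $\Delta$ with the upper bound $\Delta e'+1-g'$ given by the Riemann--Roch theorem, we get $g'\le n\delta e'$. Hence
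\begin{equation}\label{genus}
\hbox{the genera of the components of $\Gamma$ have sum $o(\Lambda e)$.}
\end{equation}
For a non-zero finite-dimensional $\Q$-subspace $\cU$ of $\Q(W)$, set
$$
\deg\cU=\sum_{P\in\Gamma}\max_{y\in\cU}\log|y|_P.
$$
The degree of a tuple of functions, or of a binary form, is that of the space spanned by its coefficients. For a single function $\varphi$, we write $\deg\varphi=\deg(1:\varphi)$ for its number of poles on $\Gamma$. If $\cU\cU'$ denotes the span of the products, then $\deg\cU\cU'=\deg\cU+\deg\cU'$.

Apply Lemma \ref{unif} with a number $\eps$ tending to $0$ so slowly that $n_0=o(\Lambda)$. By linear recurrence, there is a suitable prefix $\rho$ of ${\bf b}$ with $|\rho|\le(L'+1)n_0$. Enlarging $\delta$ in (W2), we assume that $|\rho|\le\delta$. Set
$$
f=\tr X(\rho).
$$
Since $s(f)>0$, this function is not constant on any complex component of $W$.

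\begin{definition}
The {\it width} $\wid(y)$ of $y\in\Q[W]$ is the least integer $\Delta\ge0$ such that $|y|_P\le\|X\|_P^\Delta$ at every place $P$ of every complex curve in $W$ on which $f$ is constant. The width of a space is the largest width of its elements. An element or a subspace of $\Q[W]$, depending on $\Lambda$, is {\it tame} if it is represented by polynomials of degree $O(\Lambda)$ and has width $o(\Lambda)$.
\end{definition}

The function $f$ has width $0$, and a polynomial of degree $\Delta$ has width at most $\Delta$. Sums and products of boundedly many tame elements are tame. By Lemma \ref{unif}, {\it the entries of $X(w)$ are tame whenever $w$ is a factor of ${\bf b}$ of length $O(\Lambda)$.}

Let $\cS(\Delta,m)\subset\Q[W]$ be spanned by the functions $Gf^i$, where $0\le i<m$ and $G$ is a polynomial of degree at most $\Delta$. Its width is at most $\Delta$, and its degree is at most $m\deg f+\Delta e$.

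\begin{lemma}\label{dim}
Every non-zero finite-dimensional subspace $\cU$ of $\Q[W]$ satisfies
\begin{equation}\label{dimup}
\dim\cU\le(\deg\cU+e)\binom{\wid(\cU)+r-1}{r-1}.
\end{equation}
For $\Delta>n\delta$ and $m\ge1$, we have
\begin{equation}\label{dimlow}
\dim\cS(\Delta,m)\ge m\deg f\,\binom{\Delta-n\delta+r-1}{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\Q$, let $Z_c$ be the level set $f=c$ in $W$. After discarding finitely many values of $c$, the set $Z_c$ has pure dimension $r-1$, and its closure meets $\Pi$ transversally in $\deg Z_c=\deg f$ points, all of which are smooth affine points of $W$. We may also assume that no component of $Z_c$ lies in a component other than $W$ of the zero set in (W2). Thus \eqref{CP} applies to $Z_c$. Restrict $\cS(\Delta,m)$ to $m$ such level sets. By Lagrange interpolation in $f$, we can prescribe on each of them the restriction of an arbitrary polynomial of degree at most $\Delta$. This gives \eqref{dimlow}.

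If $r=1$, then \eqref{dimup} is the usual bound for a linear system on a curve. Let $r\ge2$ and $\Delta=\wid(\cU)$. Let $D$ be the least Weil divisor on $\widetilde W$ with ${\rm div}(y)+D\ge0$ for all non-zero $y\in\cU$. As $\Pi$ is generic, the restriction of $D$ to $\Gamma$ has degree $\deg\cU$, and it has non-negative degree on each component.

We claim that an element $y$ of $\cU\otimes\C$ which vanishes to order greater than $\Delta$ along $\Gamma$ is zero. The closure of $Z_c$ is covered by its intersections with the linear spaces containing $\Pi$ as a hyperplane. Each component $Z'$ of such an intersection is a curve meeting $\Pi$ transversally in $\deg Z'$ points. On $Z'$, the function $y$ has at least $(\Delta+1)\deg Z'$ zeros and at most $\Delta\deg Z'$ poles, so it vanishes. Hence $y$ vanishes on infinitely many level sets, which proves the claim.

Filter $\cU\otimes\C$ by the order of vanishing along $\Gamma$, whose conormal bundle is $\mathcal O(-1)^{\oplus(r-1)}$. The graded piece of order $j$ embeds in the sum of $\binom{j+r-2}{r-2}$ copies of $H^0(\Gamma,\mathcal O(D)\otimes\mathcal O(-j))$, a space of dimension at most $\deg\cU+e$. Summing over $0\le j\le\Delta$ gives \eqref{dimup}.
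\end{proof}

The factor which converts sizes into degrees is
$$
E=\frac{\deg f}{s(f)}.
$$

\begin{lemma}\label{nonvan}
We have $E\asymp\Lambda e$. Furthermore, a non-zero tame element is not null when $\Lambda$ is large.
\end{lemma}

\begin{proof}
Fix $\eps_1$ with $0<\eps_1\le\eps_0$ and $c_2\eps_1<c_1$. Set $\Delta=\lfloor\eps_1\Lambda\rfloor$, $a=\lceil\Lambda/|\rho|\rceil$ and $B=\Delta^{r-1}/(r-1)!$. Let $\mathcal B_m\subset\cS(\Delta,am)$ be the space of the sums
$$
G_0+G_1f^a+\ldots+G_{m-1}f^{a(m-1)},
$$
where the $G_i$ are polynomials of degree at most $\Delta$. Suppose that some $G_i$ is non-zero on $W$, and consider the last one. By (W1) it is not null, and by \eqref{sizes} the corresponding term has a larger size than all the others. Thus the sum is not null. By \eqref{CP}, it follows that
$$
\dim\mathcal B_m\ge(1-o(1))\,m\,e\Delta B/r,
$$
uniformly in $m$. Compare this with \eqref{dimup}, divide by $m$, and let $m$ tend to infinity with $\Lambda$ fixed. We get $a\deg f\ge(1-o(1))e\Delta/r$. On the other hand, $a\deg f\le a|\rho|e\le2\Lambda e$, and $a\,s(f)\asymp1$ by \eqref{sizes}. This proves the first assertion.

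Let $y$ be tame, non-zero and null, for infinitely many $\Lambda$. Then $y\,\cS(\Delta,am)$ meets $\mathcal B_m$ only in $0$. Both spaces lie in $\cS(\Delta,am)+y\,\cS(\Delta,am)$, which has width at most $(1+o(1))\Delta$ and degree at most $am\deg f+\Delta e+\deg y$. Apply Lemma \ref{dim}, divide by $mB$, and again let $m$ tend to infinity. We obtain
$$
(1-o(1))\,(a\deg f+e\Delta/r)\le(1+o(1))\,a\deg f,
$$
which contradicts $a\deg f\le2\Lambda e$.
\end{proof}

If $\varphi$ is a quotient of two non-zero tame elements, then the rational number $\varphi(X_k)$ is defined for almost all $k$, by Lemma \ref{nonvan}. We set
$$
h(\varphi)=\lim_k\frac{\log H(\varphi(X_k))}{N_k}.
$$
The next statement is the bridge between the integers and the curve $\Gamma$.

\begin{theorem}\label{heights}
If $\varphi$ is a quotient of two non-zero tame elements, then
\begin{equation}\label{hd}
\deg\varphi=(h(\varphi)+o(1))E.
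\end{equation}
If $\cU$ is a non-zero tame space, then
\begin{equation}\label{sd}
\deg\cU\le\bigl(\max_{y\in\cU}s(y)+o(1)\bigr)E.
\end{equation}
\end{theorem}

\begin{proof}
Given a tame space $\cU$, choose integers $\Delta=o(\Lambda)$ with $\delta+\wid(\cU)=o(\Delta)$, and set $B=\Delta^{r-1}/(r-1)!$. For a fixed $t>0$, consider the tame space
$$
\cS_t=\cS(\Delta,\lceil t/s(f)\rceil).
$$
Its elements have size at most $t+o(1)$, and $\deg\cS_t\le(t+o(1))E$ by Lemma \ref{nonvan}. Lemma \ref{dim} gives
\begin{equation}\label{RR}
\dim\cS_t\ge(t-o(1))EB,\qquad\dim\cU\cS_t\le\Bigl(\frac{\deg\cU}{E}+t+o(1)\Bigr)EB.
\end{equation}

Write $\varphi=y_1/y_0$ and take for $\cU$ the span of $y_0$ and $y_1$, so that $\deg\cU=\deg\varphi$. The ratio $\deg\varphi/E$ is bounded. It is enough to prove \eqref{hd} along any subsequence on which this ratio has a limit $\vartheta$.

Let $t>\vartheta$. By \eqref{RR}, the spaces $y_0\cS_t$ and $y_1\cS_t$ have a non-zero common element. Thus $\varphi$ is a quotient of two non-zero elements of $\cS_t$. They are not null, hence $h(\varphi)\le t+o(1)$. This shows that $\limsup h(\varphi)\le\vartheta$ and settles the case $\vartheta=0$.

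Let now $\vartheta/2<t<\vartheta$ and $0<t'<3t-\vartheta$. Since $\deg\varphi>\deg\cS_t$, the sum $\mathcal V=y_0\cS_t+y_1\cS_t$ is direct, and its dimension is at least $(2t-o(1))EB$. Set $j=\lfloor t'/s(f)\rfloor$. Both $\mathcal V$ and $f^j\mathcal V$ lie in $\cU\cS_{t+t'}$. As $4t>\vartheta+t+t'$, they have a non-zero common element, by \eqref{RR}. Therefore
$$
f^j=\frac{G_1+G_2\varphi}{G_3+G_4\varphi},\qquad G_1,\ldots,G_4\in\cS_t,
$$
and the denominator is non-zero at almost all $X_k$, by Lemma \ref{nonvan}. Evaluating at $X_k$ and comparing heights, we get $t'\le h(\varphi)+t+o(1)$. Letting $t$ tend to $\vartheta$ and $t'$ to $2\vartheta$ proves \eqref{hd}.

For \eqref{sd}, choose $y\in\cU$ whose absolute value is maximal in $\cU$ at every point of $\Sigma_0$. This only requires avoiding finitely many proper subspaces. Then $\deg\cU\le\deg y$ and $h(y)=s(y)$, so \eqref{hd} applies.
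\end{proof}

Our last lemma replaces the numbers $\alpha_k$ by an algebraic function on $\Gamma$. If $Q$ is a polynomial in one variable with coefficients in $\Q[W]$, we write $Q_k$ for its specialization at $X_k$. We use Liouville's inequality in the following form. If $Q$ has degree at most $14d$, its coefficients have size at most $6+o(1)$, and $Q_k(\alpha_k)\ne0$ for almost all $k$, then the size of $Q_k(\alpha_k)$ is at least
\begin{equation}\label{liouville}
-6(d-1)-14d-o(1)=6-20d-o(1).
\end{equation}

\begin{lemma}\label{aux}
For large $\Lambda$, there is a polynomial $Q$ of degree at most $14d$, with tame coefficients of size at most $6+o(1)$, such that $\alpha_k$ is a simple root of $Q_k$ for almost all $k$.
\end{lemma}

\begin{proof}
Adding a letter to a prefix $w$ of ${\bf b}$ changes the size of the entries of $X(w)$ by $O(1/\Lambda)$. We can thus choose $w$, of length $O(\Lambda)$, such that the entries $p,q$ of the first column of $X(w)$ have size $21d+o(1)$. Let $\cU$ be the span of $1,p,q$. By \eqref{sd} and \eqref{RR}, the increasing spaces $\mathcal V_j=\cU^j\cS_6$ satisfy
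$$
\dim\mathcal V_{14d}\le(14d\cdot21d+6+o(1))EB.
$$
Hence there is $j$ with $7d<j\le14d$ and $\dim(\mathcal V_j/\mathcal V_{j-1})\le(42d+1)EB$. The polynomials $Q$ of degree at most $j$ with coefficients in $\cS_6$ form a space of dimension at least $(42d+12-o(1))EB$. Therefore a non-zero one satisfies $q^jQ(p/q)\in\mathcal V_{j-1}$.

At $X_k$, the value of $Q(p/q)$ then has size at most $6-21d+o(1)$. By \eqref{hyp} and $A\ge42$, the difference $\alpha_k-p/q$ has size at most $-42d+o(1)$. Thus $Q_k(\alpha_k)$ has size at most $6-21d+o(1)$, and it vanishes for almost all $k$ by \eqref{liouville}. By Lemma \ref{nonvan}, $Q_k$ is not the zero polynomial. The multiplicity of its root $\alpha_k$ is the same for almost all $k$, and we replace $Q$ by a suitable derivative.
\end{proof}

\noindent{\it Proof of Theorem \ref{approx}.}

We derive a contradiction from \eqref{hyp} in four steps. We may assume that the exponent $\omega$ of the repetitions satisfies $2<\omega\le3$. Let $c_3$ be an integer with $(\omega-2)c_3\ge3(11+200c_0)$.

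\medskip

Step 1. We construct a quadratic form. For each large $k$, choose a factor $V^\omega$ of ${\bf a}$ with $c_3dN_k\le|V|\le2Lc_3dN_k$. It occurs in the prefix of length $3L|V|$. Move its starting point to the first occurrence of the prefix of length $\ell_k$ inside it, at a distance at most $L\ell_k$, and replace $V$ by the corresponding cyclic shift. For large $\Lambda$, we find that ${\bf a}$ begins with
$$
UVVV_1,\qquad V=V_1V_2,\qquad|V_1|\ge(\omega-2)|V|-L\ell_k,
$$
where $U$ and $UV$ end at cutting points of the decomposition into return words. Let $u,v,v_1$ be the sizes of $K(U),K(V),K(V_1)$. For large $\Lambda$,
\begin{equation}\label{gain}
(11+200c_0)d\le v_1\le v,\qquad u+v\le c_4d.
\end{equation}
Take a prefix $Z=UVVV_1Z'$ of ${\bf a}$, ending at a cutting point, such that the size $z$ of $K(Z)$ satisfies
$$
2u+2v+v_1\le z\le3c_4d+1.
$$
We now fix $A=42+(6+2L)c_4$. Then $Ad>2z$ and $Ad>2(u+Lv)$.

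The words $U,V,Z$ consist of $O(\Lambda)$ return words. For almost all $k$ they correspond to fixed factors of ${\bf b}$. We may thus regard $M(U)$, $M(V)$ and the first column $(p,q)$ of $M(Z)$ as having tame entries in $\Q[W]$. For a column vector $x$, set
$$
\Phi(x)=\det\bigl(M(U)^{-1}x,\ M(V)M(U)^{-1}x\bigr).
$$
This binary quadratic form has tame coefficients of size at most $2u+v$. Its discriminant $(\tr M(V))^2-4\det M(V)$ has size $2v$. At $X_k$, its roots are the quadratic irrational $\beta_k$ with partial quotients $UVVV\ldots$ and the conjugate of $\beta_k$.

For $x=(p,q)$, the two vectors in the determinant are the first columns of $M(VVV_1Z')$ and $M(VVV_1V_2V_1Z')$. Removing the common unimodular factor $M(VVV_1)$, we see that $\Phi(p,q)$ has size at most
\begin{equation}\label{small}
2(z-u-2v-v_1)+v=2z-2u-3v-2v_1.
\end{equation}
By the choice of $z$, this quantity is at least $2u+v$.

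\medskip

Step 2. Let $Q$ be given by Lemma \ref{aux}. We check that no root of $\Phi$ is a root of $Q$ or one of $0,1,\infty$. The last three cases are excluded because $\beta_k$ is irrational. If the resultant of $\Phi$ and $Q$ is zero in $\Q[W]$, then $\beta_k$ is a root of $Q_k$. By \eqref{liouville}, $Q'_k(\alpha_k)$ has size at least $6-20d-o(1)$. By Taylor's formula, the distance from $\alpha_k$ to any other root of $Q_k$ has size at least $-20d-o(1)$. But $\beta_k-\alpha_k$ has size at most $-4v<-21d$. Hence $\beta_k=\alpha_k$ for almost all $k$.

On the other hand, ${\bf a}$ does not begin with $UV^L$. Since the partial quotients are bounded, $\xi-\beta_k$ has size at least $-2(u+Lv)>-Ad$. This contradicts \eqref{hyp}.

\medskip

Step 3. We show that $p/q$ is close to a root of $Q$ at the points of $\Sigma_0$. At $X_k$, the difference $p/q-\alpha_k$ has size at most $-2z<-21d$. Thus $Q'(p/q)$ has size at least $6-20d-o(1)$, while $Q(p/q)$ has size at most $6-2z+o(1)$. The latter value is non-zero, since $h(p/q)=z>7$. Consequently, the size of
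$$
\psi=\frac{Q'(p/q)}{Q(p/q)}
$$
at $X_k$ is at least $2z-20d-o(1)$.

For $P\in\Gamma$, let $\mu_P$ be the maximum of $-\log\dist_P(p/q,\alpha)$ over the roots $\alpha$ of $Q$. As $\psi$ is the sum of the quantities $1/(p/q-\alpha)$, we have $\mu_P\ge\log^+|\psi|_P$. Choose $c\in\Q$ such that $y=(p+cq)^2$ satisfies $|y|_P=\|(p,q)\|_P^2$ on $\Sigma_0$. Then choose $c'\in\Q$, non-zero, such that $y+c'\psi$ is non-zero and has degree $\deg(1:y:\psi)$. By \eqref{hd},
\begin{align*}
\sum_{P\in\Gamma}\bigl(\log^+|y|_P-\log^+|\psi|_P\bigr)^+&=\deg(y+c'\psi)-\deg\psi\\
&=\bigl(h(y+c'\psi)-h(\psi)+o(1)\bigr)E.
\end{align*}
The numbers $y(X_k)$ have bounded denominators and size at most $2z$. Hence only the real place contributes to the last difference of heights, which is at most $20d+o(1)$. We have proved that
\begin{equation}\label{close}
\sum_{P\in\Sigma_0}\bigl(2\log\|(p,q)\|_P-\mu_P\bigr)^+\le(20d+o(1))E.
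\end{equation}

\medskip

Step 4. We apply Theorem \ref{ff}. On each component of $\Gamma$, let $F$ be a squarefree binary form whose roots are $0,1,\infty$ and those of $Q$. It has at most $14d+3$ roots. By Gauss's lemma and \eqref{sd}, the degrees of its coefficient vectors on the components of $\Gamma$ have sum at most $(6+o(1))E$. Considering the discriminant, we see that its roots collide above at most $(28d+4)(6+o(1))E$ points. Let $\Sigma$ consist of these points, of $\Sigma_0$, and of three points on each component. By \eqref{genus} and Lemma \ref{nonvan}, the sum of the numbers $\chi$ over the components is at most $200dE$ for large $\Lambda$.

Let $\pi:Y\to\Gamma$ be the double covering, possibly disconnected, defined by $\Phi=0$, and let $\beta:Y\to\PP^1$ be the corresponding root. Its total degree is $\deg\Phi$. The covering is ramified only at zeros and poles of the discriminant of $\Phi$, hence at no more than $(2v+o(1))E$ points, by \eqref{hd}. By Step 2, Theorem \ref{ff} applies to every component of $Y$. Summing, we get
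\begin{equation}\label{upper}
\sum_{y\in\pi^{-1}(\Sigma_0)}k_y\le2\deg\Phi+(2v+400c_0d+o(1))E.
\end{equation}

To bound this sum from below, fix $P\in\Sigma_0$ and let $\beta_1,\beta_2$ be the roots of $\Phi$. We have
$$
\lambda_P:=-\sum_{i=1}^2\log\dist_P(p/q,\beta_i)=\log\frac{\|\Phi\|_P\,\|(p,q)\|_P^2}{|\Phi(p,q)|_P}.
$$
By the ultrametric inequality, the sum of the $k_y$ above $P$ is at least $\min\{\lambda_P,\mu_P\}$. The quantity
$$
\lambda'_P=\log\|\Phi\|_P+2\log\|(p,q)\|_P-\log\max\{1,\|\Phi\|_P,|\Phi(p,q)|_P\}
$$
is at most $\lambda_P$ and at most $2\log\|(p,q)\|_P$. Therefore
\begin{equation}\label{local}
\sum_{\pi(y)=P}k_y\ge\lambda'_P-\bigl(2\log\|(p,q)\|_P-\mu_P\bigr)^+.
\end{equation}
Elements of $\Q[W]$ have no pole outside $\Sigma_0$. Hence the first two terms of $\lambda'_P$, summed over $\Sigma_0$, give at least $\deg\Phi+2\deg(p/q)$, and $\deg(p/q)=(z+o(1))E$ by \eqref{hd}. By \eqref{sd} and \eqref{small}, the subtracted terms have sum at most $(2z-2u-3v-2v_1+o(1))E$. It now follows from \eqref{close} and \eqref{local} that
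\begin{equation}\label{lower}
\sum_{y\in\pi^{-1}(\Sigma_0)}k_y\ge\deg\Phi+(2u+3v+2v_1-20d-o(1))E.
\end{equation}

Finally, $\deg\Phi\le(2u+v+o(1))E$ by \eqref{sd}. Comparing \eqref{upper} and \eqref{lower}, we obtain
$$
v_1\le(10+200c_0)d+o(1),
$$
which contradicts \eqref{gain} for large $\Lambda$. Thus \eqref{hyp} is impossible. Since $A$ depends only on ${\bf a}$, this proves Theorem \ref{approx}, and with it Theorem \ref{main}. \qed

\bigskip

\noindent{\it Additional comments.}

The constant $A$ can be bounded in terms of $L$, $\omega$ and the largest letter of ${\bf a}$. The proof gives no bound for the heights of the exceptional numbers in Theorem \ref{approx}.

Theorem \ref{heights} and Lemma \ref{aux} hold for every aperiodic, linearly recurrent word. The assumption $\omega>2$ is needed only to absorb the ramification term $2v$ in \eqref{upper}. Without this term, repetitions of any fixed exponent greater than $1$ would be enough, and every linearly recurrent word has such repetitions at all scales. We have not been able to remove it while keeping an error term linear in $d$.

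\end{document}
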